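# A short construction of percolation with constant freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In percolation with constant freezing (PCF), edges open at rate 1 and every cluster stops growing at rate $\alpha$. We give a short, self-contained construction of Mottram's translation invariant infinite volume process on any amenable vertex transitive graph. It is the local limit of finite volume PCF along every exhaustion after recentring, and around almost all vertices of every Følner sequence. A count of cluster mergers replaces trifurcations and ergodic decomposition, and a telescoping sum identifies the limit. One part of Mottram's statement is not recovered: convergence along every exhaustion *without* recentring. We give a necessary and sufficient condition for it, and explain why the original argument does not appear to establish it.

**AMS Subject Classification:** 60K35, 82C43.

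## 1 Introduction

Fix $\alpha>0$ and a finite graph $H$. Initially all edges are closed and all vertices are warm. An edge with two warm ends opens at rate 1, and each warm cluster freezes at rate $\alpha$, whatever its size. This is *percolation with constant freezing* (PCF). Ben-Naim and Krapivsky [2] studied it on the complete graph, and Mottram [7] on lattices and trees. We write $\mu_H$ for the joint law of all opening and freezing times. These times also determine the final configuration.

### 1.1 Existence of an infinite volume limit

Let $G=(V,E)$ be infinite, connected and locally finite. For finite subgraphs $H_n$, write $H_n\to G$ if each vertex and edge of $G$ eventually belongs to $H_n$. An *exhaustion* is an increasing such sequence. Let $\|\cdot\|_\Lambda$ denote total variation distance after restriction to $\Lambda$. Convergence is *local* if it holds in this distance for every finite $\Lambda$.

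Write $B_r(x)$ for a ball, and $\partial F$ for the vertices of $F$ having a neighbour outside $F$. The graph is *amenable* if it has a *Følner sequence*: finite sets with $|\partial F_n|/|F_n|\to0$.

**Theorem 1.1.** *Let $G$ be amenable and vertex transitive, and let $\alpha>0$. There is a process on $G$ which follows the rules of PCF (Algorithm 2.1), and whose law $\mu$ is invariant under all automorphisms and has the following properties.*

*(a) For every exhaustion $(G_n)$ there are automorphisms $\gamma_n$ such that $\gamma_nG_n\to G$ and $\mu_{\gamma_nG_n}\to\mu$ locally. In particular, $\mu$ is the local limit of PCF along some exhaustion.*

*(b) If $(F_n)$ is a Følner sequence and $H_n$ is any finite subgraph containing the subgraph induced by $F_n$, then for every $r$,*
$$\frac1{|F_n|}\sum_{x\in F_n}\|\mu_{H_n}-\mu\|_{B_r(x)}\longrightarrow0 .$$

The final configuration gives the translation invariant PCF measure on $\{0,1\}^E$. We thus recover the existence and invariance asserted in [7, Theorem 1.1]. However, [7] also claims (a) with every $\gamma_n$ equal to the identity. **That stronger form is not proved here**; see Section 1.2.

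Theorem 1.1 follows from a criterion valid on any $G$. Call two vertices *$R$-separated* if both lie in clusters with more than $R$ vertices, but no open path of length at most $R$ joins them. Let $M_e^R$ be the event that $e$ opens and its ends are $R$-separated just beforehand. These events decrease in $R$. Call $H_n\to G$ *tame* if
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mu_{H_n}(M_e^R)=0\qquad\text{for every } e\in E .$$

**Theorem 1.2.** *PCF converges locally along every tame sequence. The limit follows Algorithm 2.1 on $G$, is the same for all tame sequences, and has an automorphism invariant law.*

The ordered clocks, the warm boundary, and the plan of restarting whenever an infinite cluster freezes all come from [7]. We reprove what we need of them. Uniqueness of the warm infinite cluster is obtained in [7] by ergodic decomposition and the Burton–Keane argument [5]. We instead adapt the link between uniqueness and minimal spanning forests found by Alexander [1] and by Lyons, Peres and Schramm [6, Propositions 3.5 and 3.6]. The ponds and outlets of Lemma 2.6 are borrowed from invasion percolation (see [4]). Viewing a finite graph from a typical vertex, as in (b), follows Benjamini and Schramm [3].

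### 1.2 An open problem

Is every exhaustion of an amenable vertex transitive graph tame? By Remark 2.7, this is equivalent to the stronger claim of [7].

The argument for that claim, at the end of [7, Section 2.3], uses the pointwise infimum of coupled PCF processes over all finite $H\supseteq G_n$. Two of its steps need further justification.

First, the limit of these infima is asserted to be translation invariant. Each $\mu_H$ is independent of the ordering of $V$ used in the coupling. But the infimum depends on the *joint* law over all $H$, for which this independence is not shown.

Second, an interior cluster of the infimum is asserted to be an interior cluster of the warm process. This fails if a boundary vertex $b$ freezes alone, the clock of an edge from $b$ to an interior vertex $v$ then rings, and all other nearby clocks ring later. The vertex $v$ remains isolated in PCF, but joins the boundary in the warm process.

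Lemma 2.6 replaces the second step. We have no replacement for the first, which is why we recentre.

## 2 Constructing PCF

| Symbol | Meaning |
|---|---|
| $X_e,\ X_y$ | clocks of the edge $e$ and the vertex $y$ |
| $L(v)$ | vertex whose clock freezes $v$ |
| $\eta_n,\ \eta$ | PCF on $H_n$, and a subsequential limit |
| $\tau(v)$ | limiting time at which $v$ reaches a warm boundary |

### 2.1 An algorithm for PCF, and its limits

Order the vertices as $v_1<v_2<\cdots$, and call the least vertex of a cluster its *leader*. Take independent clocks $X_e\sim\mathrm{Exp}(1)$ and $X_y\sim\mathrm{Exp}(\alpha)$, which we may assume distinct. We call the vertex times $X_y$ *rings*. The configuration *just before $s$* is the result of all transitions at times less than $s$.

**Algorithm 2.1** ([7]). On a subgraph $H$, the only transitions are these.

1. At time $X_e$, the edge $e\in H$ opens if both its ends are warm.
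2. At time $X_y$, if $y$ leads a warm cluster, that cluster freezes.

Vertices outside $H$ are treated as isolated. The leader of a warm cluster has always been a leader, so its clock has not yet rung. For finite $H$, lack of memory therefore shows that the algorithm has law $\mu_H$, whichever order is used. For $H=G$ we read the two rules as conditions on a trajectory.

For finite $H$, let $L(v)\le v$ be the leader of the final cluster of $v$. Then
$$v\text{ freezes at }X_{L(v)},\qquad e=uv\in H\text{ opens at }X_e\iff X_e<\min(X_{L(u)},X_{L(v)}).\tag{2.1}$$

Let $H_n\to G$, with processes $\eta_n$ and leaders $L_n$. Call an event *local* if it depends only on $X$ (all the clocks) and finitely many values of $L$. By a diagonal argument, the countably many indicators of the events $\{L_n(v_1)=y_1,\dots,L_n(v_k)=y_k\}$ converge weakly in $L^2$ along some subsequence. Their limits are consistent, so they define a conditional law for a map $L$ given $X$. Along this subsequence,
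$$\mathbb P((X,L_n)\in A)\longrightarrow\mathbb P((X,L)\in A)\qquad\text{for every local }A.\tag{2.2}$$
Define $\eta$ on $G$ by (2.1), and call it a *limit process*. By (2.2), the ends of an open edge have the same value of $L$. So all vertices of a cluster of $\eta$ freeze together, after which the cluster never changes.

We shall use one estimate three times.

**Lemma 2.2.** *Let $D(s)$, $s>0$, be jointly measurable events determined by the clocks. Suppose that, when the clocks other than $X_y$ are fixed and differ from $s$, the event $D(s)$ holds either for all values $X_y\ge s$ or for none. Then*
$$\mathbb P(D(X_y))\le\alpha\int_0^\infty\mathbb P(D(s))\,ds .$$

*Proof.* Condition on the other clocks, and let $f(s)$ be the indicator of $D(s)$ for $X_y\ge s$. The left side is $\int\alpha e^{-\alpha s}f(s)\,ds$, and $\mathbb P(D(s))\ge e^{-\alpha s}f(s)$. ∎

The hypothesis holds whenever $D(s)$ is determined by finite volume PCF before time $s$.

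### 2.2 Uniqueness of the warm infinite cluster

From here to the end of Section 2.4, $\eta$ is a limit process of a tame sequence.

**Proposition 2.3.** *Almost surely, just before each ring, $\eta$ has at most one warm infinite cluster.*

*Proof.* For finite $S\subset V$, let $N(S)$ be the set of its neighbours outside $S$. An *$S$-piece* is a component of the open subgraph with $S$ deleted. It *borders* $S$ if it meets $N(S)$. Call $S$ *clean* if any two frozen vertices outside $S$ which have open edges into $S$, and which froze simultaneously, lie in the same $S$-piece.

**Step 1.** *Fix a finite connected $S$ and a vertex $y$. Almost surely, if $S$ is clean just before $X_y$, then at most one warm infinite $S$-piece borders it at that moment.*

Fix distinct $a,b\in N(S)$ and a self-avoiding path $a,w_1,\dots,w_k,b$, with $k\ge1$ and all $w_i\in S$. Put $e=w_kb$. Let $C(s)$ be the event that $S$ is clean just before $s$. Let $D^R(s)$ be the event that, just before $s$, the vertices $a,b$ are warm and are $R$-separated once $S$ is deleted.

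Let $H$ be finite and contain all edges meeting $S$, and obtain $H'$ by removing those edges. We claim that
$$\mu_H(C(s)\cap D^R(s))\le e^{\alpha s|N(S)|}\,\mu_{H'}(D^R(s)),\tag{2.3}$$
$$\int_0^\infty c(s)\,\mu_{H'}(D^R(s))\,ds\le\mu_H(M^R_e),\tag{2.4}$$
where $c$ is positive, continuous and independent of $H$ and $R$. These statements concern only laws. To prove them we may therefore order the vertices of $H$ with $N(S)$ first and $S$ last, and run both processes with the same clocks.

For (2.3), condition on the trajectory on $H$. The clocks of vertices which lose their leadership then have independent $\mathrm{Exp}(\alpha)$ residual times. So, with conditional probability at least $e^{-\alpha s|N(S)|}$, no such vertex in $N(S)$ rings before $s$.

If this happens and $C(s)$ holds, the two processes agree outside $S$ before time $s$, by induction over the clock times. Edges outside $S$ behave identically. A ring in $S$ can only freeze a cluster contained in $S$. A ring of $z\notin S$ does nothing in either process unless $z$ is least in a warm piece, in which case that piece freezes on $H'$. If the piece is a whole cluster on $H$, it freezes there too. Otherwise it meets $N(S)$, so $z\in N(S)$ and $z$ is still a leader on $H$. Its cluster freezes, and by cleanness contains no other piece. This proves (2.3).

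For (2.4), require that $X_e=s$, that the other edges of the path have clocks below $s$, and that all vertices of $S$ and all remaining edges meeting $S$ have clocks above $s$. These requirements have a positive continuous density $c(s)$, and are independent of the process on $H'$ outside $S$. They can only attach a dead-end path to $a$, so the two processes agree outside $S$ before $s$. If $D^R(s)$ holds on $H'$, then $M_e^R$ holds on $H$. This proves (2.4).

Return to the original order. For $0<\delta<1$, Lemma 2.2 with (2.3) and (2.4) gives, for PCF on $H$,
$$\mathbb P\big(C(X_y)\cap D^R(X_y),\ \delta\le X_y\le1/\delta\big)\le\kappa\,\mu_H(M_e^R),$$
with $\kappa$ independent of $H$ and $R$. The event on the left is an increasing union of local events, obtained by bounding the lengths of the paths which witness cleanness. Its probability for $\eta$ is therefore at most $\kappa\limsup_n\mu_{H_n}(M^R_e)$. Let $R\to\infty$ and then $\delta\to0$. Summing over $a,b$ completes Step 1.

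**Step 2.** Fix a finite connected $\Lambda$. Call a ring *bad* if two warm infinite $\Lambda$-pieces border $\Lambda$ just before it. Take any $y\ge\max N(\Lambda)$. Suppose one of the finitely many rings $X_z$, $z\le y$, is bad, and let $s$ be the earliest such ring.

Just before $s$, form $S$ by adding to $\Lambda$ all the finite $\Lambda$-pieces bordering it. Then $S$ is finite and connected, and two warm infinite $S$-pieces border it.

Moreover, $S$ is clean. A vertex outside $S$ with an open edge into $S$ lies in $N(\Lambda)$ and in an infinite $\Lambda$-piece. If two such vertices in different pieces had frozen simultaneously, their freezing time would be an earlier bad ring $X_z$ with $z\le y$.

There are countably many choices of $S$ and of the ring, so Step 1 shows that almost surely no ring is bad. Finally, two warm infinite clusters would both meet some finite connected $\Lambda$, and each would contain an infinite $\Lambda$-piece bordering it. ∎

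**Corollary 2.4.** *Almost surely, $\eta$ follows Algorithm 2.1 on $G$, and only finitely many infinite clusters freeze in any bounded time interval.*

*Proof.* Rule 1 holds by (2.1). For rule 2, fix $v$ and $y$. Let $U_K$ be the local event that no two warm vertices $\le\max(v,y)$ are $K$-separated just before $X_y$. On $U_K$, two such vertices share a cluster exactly when an open path of length at most $K$ joins them. Hence the event "$U_K$ holds and $v$ violates rule 2 at time $X_y$" is local. It is impossible in finite volume, so it is null for $\eta$. By Proposition 2.3, $\mathbb P(U_K)\to1$.

Next let $A_y^K(s)$ be the event that $s\le t$ and, just before $s$, $y$ is the least vertex lying in a warm cluster with more than $K$ vertices. These events are disjoint in $y$. So Lemma 2.2 gives $\sum_y\mathbb P(A^K_y(X_y))\le\alpha t$ for $\eta_n$, and by (2.2) and Fatou's lemma for $\eta$.

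If $X_y\le t$ freezes an infinite cluster of $\eta$, then Proposition 2.3 implies $A_y^K(X_y)$ for all large $K$. By Fatou's lemma again, the expected number of such $y$ is at most $\alpha t$. ∎

### 2.3 The warm PCF process

Let $\omega$ be a configuration at a finite time $T$, with no warm infinite cluster. *Warm PCF* on $B_m=B_m(v_1)$ starts from the restriction of $\omega$ at time $T$. It follows Algorithm 2.1 on $B_m$, except that warm clusters meeting $\partial B_m$ never freeze. Their vertices are called *exposed*. Let $\tau_m(v)\in[T,\infty]$ be the time at which $v\in B_m$ becomes exposed.

**Lemma 2.5** (cf. [7, Section 2.2]). *Let $\xi$ start from $\omega$ at time $T$. Suppose it follows Algorithm 2.1 on a graph containing $B_m$, or is warm PCF on a larger ball. Until time $\tau_m(v)$, the vertex $v$ has the same state in $\xi$ as in warm PCF on $B_m$, and, if warm, the same cluster.*

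*Proof.* Induct over the finitely many clock times in $B_m$. An unexposed warm cluster avoids $\partial B_m$, so in either process it changes only at these times. If its leader rings, it freezes in both. At the clock time of an edge joining it to an unexposed vertex, the outcome is the same in both. If that vertex is exposed instead, the cluster becomes exposed and nothing more is claimed. ∎

It follows that $\tau_m(v)$ increases to a limit $\tau(v)>T$. Before $\tau(v)$, the state of $v$, and its cluster while warm, are determined by $T$, $\omega$ and the clocks. If $\tau(v)<\infty$, then $v$ is warm before $\tau(v)$.

Call $(T,\omega)$ *adapted* if it is a measurable function of the clocks, unchanged when a clock exceeding $T$ is moved to another value exceeding $T$. We allow $T=\infty$, and work on the event $T<\infty$.

**Lemma 2.6.** *Let $(T,\omega)$ be adapted, and suppose $\eta$ equals $\omega$ at time $T$. Let $T'\le\infty$ be the first later time at which an infinite cluster of $\eta$ freezes. Almost surely, every $v$ with $\tau(v)$ finite and at most $T'$ lies in an infinite cluster of $\eta$ at time $\tau(v)$.*

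*Proof.* When $\tau(v)<\infty$, the *pond* of $v$ is the union of its clusters at times in $[T,\tau(v))$. If the pond is infinite, so is the cluster of $v$ at time $\tau(v)$.

Suppose the pond is finite. For large $m$, the time $\tau_m(v)$ is the clock of one of the finitely many edges meeting it. Hence eventually $\tau_m(v)=\tau(v)=X_e$ for a single edge $e$, the *outlet*. This edge joins the pond to a vertex $p(v)$ with $\tau_m(p(v))<\tau(v)$ for all large $m$. Thus $\tau(p(v))\le\tau(v)$, with strict inequality if the pond of $p(v)$ is finite.

Put $x_0=v$ and $x_k=p(x_{k-1})$, stopping if we reach an infinite pond. Write $t_k=\tau(x_k)$. This chain is a function of the clocks. If it is infinite, its vertices are distinct.

The vertex $x_k$ is warm before $t_k$. If it is still warm at $t_{k-1}$, the outlet of $x_{k-1}$ opens in $\eta$ and connects the two. Otherwise we say there is a *break* at $k$. In that case $y=L(x_k)$ satisfies
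$$t_k\le X_y<t_{k-1}\qquad\text{and}\qquad\tau(y)\le X_y.\tag{2.5}$$
Indeed, if $\tau(y)>X_y$, the cluster of $y$ would freeze in warm PCF on all large balls. It contains $x_k$, so we would have $t_k=\infty$.

There are few breaks, because the intervals $[t_k,t_{k-1})$ are disjoint. To see this, fix $t$ and $n$, and let $D_{y,k}(s)$ be the event that
$$\tau(y)\le s,\qquad t_k\le s<t_{k-1}\le t,\qquad y\text{ leads the cluster of }x_k\text{ in }\eta_n\text{ just before }s.$$
If this holds for one value $X_y\ge s$, it holds for all of them. Such a change leaves $\eta_n$ unaltered before $s$. It leaves $(T,\omega)$ unaltered, since $T<s$. It also leaves every warm process, and hence the chain, unaltered, since $y$ is already exposed and its ring is ignored.

For each $s$ these events are disjoint in $(y,k)$, and they are empty when $s\ge t$. Lemma 2.2 gives
$$\sum_{y,k}\mathbb P(D_{y,k}(X_y))\le\alpha t .$$
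Consider the event that $L(x_k)=y$, that (2.5) holds, and that $t_{k-1}\le t$. With $L_n$ in place of $L$, it implies $D_{y,k}(X_y)$. Splitting according to the value of $x_k$ makes it a disjoint union of local events. By (2.2) and Fatou's lemma, the expected number of breaks of $\eta$ with $t_{k-1}\le t$ is at most $\alpha t$. As $t$ is arbitrary, the chain almost surely has finitely many breaks.

Some $x_k$ therefore lies in an infinite cluster at time $t_k$: take the end of a finite chain, or any vertex beyond the last break of an infinite one. Choose the least such $k$. If $k\ge1$, then $x_k$ cannot freeze before $T'\ge t_{k-1}$, so there is no break at $k$. Then $x_{k-1}$ lies in an infinite cluster at time $t_{k-1}$, a contradiction. Hence $k=0$. ∎

### 2.4 Proof of Theorem 1.2

We show that $\eta$ is a fixed function of the clocks. Start with $T=0$ and the initial configuration. Suppose inductively that the trajectory up to $T$ has been identified, and that its final pair $(T,\omega)$ is adapted, with no warm infinite cluster.

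Set $Z(s)=\{v:\tau(v)\le s\}$. By Lemmas 2.5 and 2.6, just before any ring $s\in(T,T']$, the vertices in warm infinite clusters are exactly those of $Z(s)$. By Proposition 2.3 they form at most one cluster. Rule 2 therefore gives
$$T'=\min\{X_y>T:\ y=\min Z(X_y)\},$$
with $T'=\infty$ if this set is empty. Up to time $T'$, a vertex $v$ behaves as in the warm processes before $\tau(v)$. If $\tau(v)\le T'$ is finite, it freezes at $T'$. Rule 1 then determines the edges.

This identifies the trajectory up to $T'$ using only the clocks up to $T'$. The new pair is therefore adapted, where we set $T'=\infty$ on the null set on which the description fails. No warm infinite cluster remains at $T'$, so we may repeat. By Corollary 2.4, the successive times tend to infinity or become infinite.

Thus $L=\psi(X)$ almost surely, for a map $\psi$ depending on neither the tame sequence nor the subsequence. The event $\{L(v)=\psi(X)(v)\}$ is local, and every subsequence has a further subsequence satisfying (2.2). Hence
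$$\mathbb P\big(L_n(v)=\psi(X)(v)\big)\longrightarrow1\qquad\text{for every }v .$$
By (2.1), $\mu_{H_n}$ converges locally to the law $\mu$ of $\eta$, and $\eta$ follows the algorithm by Corollary 2.4.

If $\gamma$ is an automorphism, then $\mu_{\gamma H_n}=\gamma\mu_{H_n}$, so $(\gamma H_n)$ is also tame. Its limit is both $\gamma\mu$ and $\mu$. ∎

### 2.5 Proof of Theorem 1.1

It remains to find tame sequences. This is the only use of amenability or transitivity. Let $d$ be the degree of $G$, and put $q_H^R(x)=\sum_{e\ni x}\mu_H(M_e^R)$.

Take a finite $F\subset V$ and $R\ge|F|$. Count the components of the open subgraph of $F$ which meet $\partial F$. The count starts at $|\partial F|$ and never increases. It drops by one whenever $M_e^R$ occurs for an edge inside $F$, since the ends of $e$ are then not joined within $F$ and both their clusters leave $F$. At most $d|\partial F|$ edges leave $F$, so for every finite $H$,
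$$\sum_{x\in F}q_H^R(x)\le(d+2)|\partial F|.\tag{2.6}$$

The same holds for each image of $F$ under an automorphism. By transitivity, every vertex lies in the same finite number $N$ of these images. Write $A^r$ for the $r$-neighbourhood of a finite set $A$, and $\ell$ for the diameter of $F$ in $G$. At most $N|A^\ell|/|F|$ images meet $A$. Summing (2.6) over them gives
$$\sum_{x\in A}q^R_H(x)\le(d+2)\frac{|\partial F|}{|F|}\,|A^\ell|.\tag{2.7}$$

Let $F_n$ and $H_n$ be as in (b), and note that $|F_n^r|/|F_n|\to1$ for each $r$. Given $r$, choose $F$ with $(d+2)|B_r|\,|\partial F|/|F|\le4^{-r}$, and put $R_r=|F|$. Call $x\in F_n$ *$r$-good* if
$$B_r(x)\subseteq F_n\qquad\text{and}\qquad\sum_{z\in B_r(x)}q_{H_n}^{R_r}(z)\le2^{-r}.$$
Apply (2.7) with $A=F_n^r$, followed by Markov's inequality. The proportion of vertices of $F_n$ which are not $r$-good has upper limit at most $2^{-r}$.

Now take any sets $A_n\subseteq F_n$ with $|A_n|\ge\delta|F_n|$, where $\delta>0$. Choose $r_0$ with $\sum_{r\ge r_0}2^{-r}<\delta$. By a diagonal choice, there are $x_n\in A_n$ which, for each $r\ge r_0$, are $r$-good for all large $n$. Take automorphisms with $\gamma_nx_n=v_1$. Then $\gamma_nH_n\to G$ is tame. Theorem 1.2 supplies the invariant law $\mu$, and gives
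$$\|\mu_{H_n}-\mu\|_{B_r(x_n)}=\|\mu_{\gamma_nH_n}-\mu\|_{B_r(v_1)}\longrightarrow0\qquad\text{for every }r.\tag{2.8}$$

If (b) failed, then for some $r$ and $\delta$ the sets $A_n=\{x\in F_n:\|\mu_{H_n}-\mu\|_{B_r(x)}>\delta\}$ would have size at least $\delta|F_n|$ along a subsequence. This contradicts (2.8).

For (a), every finite subgraph eventually lies in $G_n$. So there is a Følner sequence whose induced subgraphs lie in $H_n=G_n$. Apply (2.8) with $A_n=F_n$. An increasing subsequence of $(\gamma_nG_n)$ is then an exhaustion along which PCF converges to $\mu$. ∎

**Remark 2.7.** Let $G$ be amenable and vertex transitive, and let $H_n\to G$. Then $\mu_{H_n}\to\mu$ locally if and only if $(H_n)$ is tame. Necessity holds because $M_e^R$ depends on a finite ball, and the existence of one tame sequence gives $\mu(M_e^R)\to0$.

If $\mu$ has no infinite clusters, no recentring is needed. In that case Lemma 2.6 with $T=0$ gives $\tau\equiv\infty$, and Lemma 2.5 then gives convergence along every exhaustion.
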